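\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\title{The Selberg integral and random Young books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Young books, introduced by Kim and Oh, are standard fillings of $m$ diagrams glued along a common diagonal. For staircase pages they are counted by the Selberg integral with Vandermonde exponent $m$. For other pages there is in general no product formula. We show that the local statistics of the Selberg integrand nevertheless persist for pages of arbitrary skew shape. At every point of positive density, the diagonal entries of a uniformly random Young book converge to the $\Sine_m$ process, and the pages converge to conditionally independent bead chains whose drifts add up to zero. The proof gives bulk universality, for every $\beta>0$, for $\beta$-ensembles multiplied by positive mixtures of Harish-Chandra--Itzykson--Zuber integrals. As consequences, $\Sine_1$ appears in standard Young tableaux of shifted shape, and $\Sine_{k^2}$ in standard Young tableaux of certain truncated shapes.
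\end{abstract}

\maketitle

\section{Introduction}

In 1944 Selberg \cite{Selberg} proved that, for $a,b,\beta>0$,
\begin{equation}\label{eq:Selberg}
\int_{[0,1]^n}\prod_{i=1}^n x_i^{a-1}(1-x_i)^{b-1}\prod_{i<j}|x_i-x_j|^{\beta}\,dx
=\prod_{j=0}^{n-1}\frac{\Gamma(a+\frac{j\beta}2)\Gamma(b+\frac{j\beta}2)\Gamma(1+\frac{(j+1)\beta}2)}
{\Gamma(a+b+\frac{(n+j-1)\beta}2)\Gamma(1+\frac\beta2)}.
\end{equation}
The normalized integrand is the density of the Jacobi $\beta$-ensemble; see the survey \cite{FW}. On the scale of their spacing, the points of a large $\beta$-ensemble are described by the $\Sine_\beta$ process of Valk\'o and Vir\'ag \cite{VV} and Killip and Stoiciu \cite{KS}.

Stanley \cite{EC1} read \eqref{eq:Selberg}, with integer exponents, as a count of permutations. Kim and Oh \cite{KimOh} turned this into a statement about tableaux. They glued $m$ staircases along their diagonals, called the standard fillings \emph{Young books}, and showed that these are counted by \eqref{eq:Selberg} with $\beta=m$. Later work gave $q$-analogues \cite{KimOkada}, further product formulas \cite{KimYoo}, and a combinatorial proof of Selberg's formula \cite{Haupt}. Kim and Oh also observed that product formulas break down for other pages: the count for one small book with four pages has the prime factor $1649819$. This leaves open whether the link between the number of pages and the exponent $\beta$ is a property of staircases or a property of books.

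We show that it is a property of books. Take $m$ pages of arbitrary, possibly different, skew shapes, glued along $n$ cells and of width $O(n)$. Choose a Young book uniformly at random. The limiting density of its diagonal entries depends on the shapes, but it is always continuous, and at \emph{every} point where it is positive the entries converge locally to $\Sine_m$ (Theorem~\ref{thm:spine}). We also find the local limit of the whole book near the diagonal (Theorem~\ref{thm:pages}). No regularity of the shapes is assumed. Both results come from a universality theorem for integrands of Selberg type, valid for all real $\beta>0$ (Theorem~\ref{thm:general}).

Limit shapes of random tableaux were found by Pittel and Romik \cite{PR} for rectangles, by Sun \cite{Sun} for skew shapes, and by Matsumoto and \'Sniady \cite{MS} for shifted shapes. Gorin and Rahman \cite{GR} found a determinantal formula for straight shapes. Borga, Boutillier, F\'eray and M\'eliot \cite{BBFM} used it to prove local convergence to Boutillier's bead process \cite{Bou} for dilations of a fixed straight shape. These local results, like Aggarwal's universality theorem for lozenge tilings \cite{Agg}, concern the class $\beta=2$, which is the case of two pages. Our interest is in the other values of $m$. For $m\ge3$ the book is not planar, and no determinantal or Pfaffian formula is available. In random matrix theory, universality for general $\beta$ was proved by Bourgade, Erd\H os and Yau \cite{BEY} for one-body potentials, and by Figalli and Guionnet \cite{FG} for weakly coupled several-matrix models. In a book the pages add a many-body interaction of the same order as the Vandermonde factor, so these theorems do not apply.

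Two observations drive the proof. First, in the coordinate $\log(x/(1-x))$ the volume of any page is, up to explicit factors, the Laplace transform of a unitarily invariant measure on Hermitian matrices. Second, such transforms have two monotonicity properties. These trap the force exerted by the pages between macroscopic quantities at all scales, and so replace both exact formulas and regularity theory. The other tools are known. We use integration by parts as in \cite{Aomoto,Joh}, a Mermin--Wagner argument as in \cite{FP}, the martingale of \cite{CEP}, and the Gibbs description of $\Sine_\beta$ from \cite{DHLM}. Characterizations of $\Sine_\beta$ were obtained in \cite{EHL,Assiotis,BH,CL}. We claim no novelty for the one that we need (Proposition~\ref{prop:unique}), but we include a proof.

Section~\ref{sec:books} defines Young books of arbitrary shape and states the results on them. Section~\ref{sec:spherical} contains the two observations and the general theorem. That theorem is proved in Sections~\ref{sec:loop} and~\ref{sec:sine}, and applied to books in Section~\ref{sec:random}. Section~\ref{sec:generalized} treats books with large diagonal cells and truncated shapes.

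\section{Young books of arbitrary shape}\label{sec:books}

In this section we allow the pages of a book to be skew shapes. Cells are written $(i,j)$ with row index $i$ and column index $j$.

\begin{defn}
Let $a_r,b_r$ for $0\le r\le D$ be integers such that $(a_0,b_0)=(1,n)$, $a_D=b_D+1$, and
\[
a_r\le b_r,\qquad a_r-a_{r+1}\in\{0,1\},\qquad b_r-b_{r+1}\in\{0,1\}\qquad(0\le r<D).
\]
The cells $(i,i+r)$ with $a_r\le i\le b_r$ form the \emph{$r$th diagonal} of a \emph{page} of \emph{size} $n$ and \emph{width} $D$. A \emph{book} is obtained from $m$ pages of size $n$ by identifying their $0$th diagonals, which become the \emph{spine}. If the book has $N$ cells, a \emph{Young book} is a filling with $1,\dots,N$, each used once, that increases along the rows and columns of every page.
\end{defn}

A page is the part of a connected skew shape lying on or to one side of a diagonal. Shifted shapes and the $(n,r,s)$-staircases of \cite{KimOh} are pages. For $m=1$ a Young book is a standard tableau of shifted skew shape, and for $m=2$ it is a standard tableau of skew shape.

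Point processes will converge in distribution for the vague topology, and $\Sine_\beta$ is normalized to have intensity one.

\begin{thm}\label{thm:spine}
Fix $m\ge1$. Consider a sequence of books with $m$ pages of size $n\to\infty$ and width $O(n)$, and let $T$ be a uniformly random Young book. Suppose that the measures $\frac1n\EE\sum_i\delta_{T(i,i)/N}$ converge weakly. Then their limit has a density $\varrho$ which is continuous on $(0,1)$. If $t_n\to t\in(0,1)$ and $\varrho(t)>0$, then
\[
\bigl\{\,n\varrho(t)\bigl(T(i,i)/N-t_n\bigr):1\le i\le n\,\bigr\}\longrightarrow\Sine_m .
\]
\end{thm}

The hypothesis of weak convergence always holds along a subsequence.

Call a locally finite set $\xi\subset\R$ \emph{regular} if, for some $c>0$, both $[0,X]$ and $[-X,0]$ contain $cX+O(X^{2/5})$ of its points as $X\to\infty$. The following chain is due to Najnudel and Vir\'ag \cite{NVbead}.

\begin{defn}
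Let $\xi$ be regular and $\gamma\in\R$. Take independent exponential variables $(w_x)_{x\in\xi}$ of mean one. A \emph{bead step with drift $\gamma$} replaces $\xi$ by the set of solutions $\zeta$ of
\begin{equation}\label{eq:bead}
\lim_{L\to\infty}\sum_{x\in\xi,\ |x|\le L}\frac{w_x}{x-\zeta}=\gamma .
\end{equation}
Repeating the step with fresh weights gives the \emph{bead chain} with drift $\gamma$.
\end{defn}

The limit exists almost surely, and there is one solution in each gap of $\xi$. Started from $\Sine_2$, the chain is Boutillier's bead process \cite{NVbead}.

\begin{thm}\label{thm:pages}
In the setting of Theorem~\ref{thm:spine}, rescale the entries on the $r$th diagonal of the $p$th page in the same way as those on the spine. Every subsequence has a further subsequence, and real numbers $\gamma_1,\dots,\gamma_m$ with
\[
\gamma_1+\dots+\gamma_m=0,
\]
along which these point processes converge jointly, for $1\le p\le m$ and $r\ge0$, to the following limit. The spine is $\Sine_m$. Given the spine, the pages are independent, and the $p$th page is the bead chain with drift $\gamma_p$ started from the spine.
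\end{thm}

Subsequences are needed because the individual pages are not assumed to converge. For $m=1$ the drift vanishes, so the limit has no parameter. Thus all large shifted tableaux look the same near a bulk point of the main diagonal.

\section{Spherical weights}\label{sec:spherical}

Here we introduce the weights that replace the one-body factors in \eqref{eq:Selberg}. Write $\Delta(u)=\prod_{i<j}(u_j-u_i)$.

\begin{defn}
A \emph{spherical weight} of \emph{width} $d$ is a function
\[
\Psi(u)=\int\exp\Bigl(\sum_{i=1}^n u_iB_{ii}\Bigr)\,d\nu(B),\qquad u\in\R^n,
\]
where $\nu$ is a finite nonzero measure on the $n\times n$ Hermitian matrices with $0\le B\le d$, invariant under unitary conjugation.
\end{defn}

The function $F=\log\Psi$ is symmetric and convex, and $0\le\partial_iF\le d$. A product of spherical weights is a spherical weight, and the widths add. By the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}, $\det(e^{c_iu_j})/\Delta(u)$ is a spherical weight of width $d$ whenever $0\le c_1<\dots<c_n\le d$.

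Let $\av{\cdot}$ denote expectation for the probability measure proportional to $\exp(\sum u_iB_{ii})\,d\nu$. Put
\[
g_i=\frac{\av{B_{ii}}}n=\frac{\partial_iF}n,\qquad
q_i=\frac{\av{(B^2)_{ii}}}{n^2},\qquad
\tau_i=\frac{\av{B_{ii}^2}}{n^2}-g_i^2=\frac{\partial_ig_i}n\ge0 .
\]

\begin{lem}\label{lem:monotone}
If $u_i>u_j$, then $g_i\ge g_j$ and $q_i\ge q_j$. If the coordinates of $u$ are distinct, then
\begin{equation}\label{eq:q}
q_i=g_i^2+\tau_i+R_i,\qquad\text{where}\quad R_i=\frac1n\sum_{j\ne i}\frac{g_i-g_j}{u_i-u_j}.
\end{equation}
\end{lem}

\begin{proof}
After multiplication by $\Psi$ the inequalities are linear in $\nu$. By continuity we may therefore assume that $\nu$ is the invariant measure on matrices with a simple spectrum $b$. Under $\nu$, the spectra of a chain of principal submatrices are uniformly distributed among the interlacing arrays with top row $b$ \cite{Bar}. The diagonal entries of $B$ are the differences of consecutive row sums.

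Let $y$, $y'$ and $z$ be the spectra obtained by deleting from $B$ the index $i$, the index $j$, and both. Write $|y|$ for the sum of the entries of $y$. Under $\av{\cdot}$ and given $z$, the vectors $y$ and $y'$ range over the same box, consisting of the vectors that interlace both $b$ and $z$. Their densities are proportional to $e^{-(u_i-u_j)|y|}$ and $e^{(u_i-u_j)|y'|}$. Hence they can be coupled so that $y\le y'$ coordinatewise. Now
\[
B_{ii}=|b|-|y|,\qquad 2(B^2)_{ii}=\sum_c b_c^2-\sum_c y_c^2+(|b|-|y|)^2 .
\]
Since $B\ge0$, both expressions are nonincreasing in each $y_c$. The same formulas with $y'$ give the $jj$ entries, and the inequalities follow.

The function $X\mapsto\int e^{\tr XB}d\nu$ depends only on the eigenvalues of $X$. Adding $\eps$ to the entries $ij$ and $ji$ of $\operatorname{diag}(u)$ moves the eigenvalues $u_i,u_j$ by $\pm\eps^2/(u_i-u_j)+O(\eps^4)$. Compare the coefficients of $\eps^2$, using that the phase of $B_{ij}$ is uniform. This gives $\av{|B_{ij}|^2}=(\partial_iF-\partial_jF)/(u_i-u_j)$, and summing over $j$ gives \eqref{eq:q}.
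\end{proof}

Now fix a page of width $D$. Suppose that its $r$th diagonal is filled with an increasing vector $x$ of numbers in $(0,1)$. Let $V_r(x)$ be the volume of the set of increasing fillings of the later diagonals with numbers in $(0,1)$. Form $x^+=(x^+_0,\dots,x^+_M)$ from $x$ by prepending $0$ if $a_{r+1}<a_r$ and appending $1$ if $b_{r+1}=b_r$. The next diagonal has $M$ cells, and
\begin{equation}\label{eq:rec}
V_r(x)=\int V_{r+1}(y)\,dy,\qquad\text{over } x^+_{j-1}<y_j<x^+_j\quad(1\le j\le M).
\end{equation}

\begin{prop}\label{prop:volume}
The function $V_r$ is log-concave, and $V_r(x)=\det(f_i(x_j))$ for some polynomials $f_i$. With $u_i=\log\frac{x_i}{1-x_i}$ and $d=D-1-r$, we have
\begin{equation}\label{eq:volume}
V_r(x)=\Delta(u)\,\Psi(u)\prod_i(1+e^{u_i})^{-d}
\end{equation}
for a spherical weight $\Psi$ of width $d$.
\end{prop}

\begin{proof}
Log-concavity follows from Pr\'ekopa's theorem \cite{Pre} that marginals of log-concave functions are log-concave. If $G_0=1$ and $G_i'=f_i$, then
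\begin{equation}\label{eq:det}
\int\det(f_i(y_j))_{i,j=1}^M\,dy=\det(G_i(x^+_j))_{i,j=0}^M .
\end{equation}
Starting from $V_{D-1}=1$ and eliminating the columns with $x_j^+\in\{0,1\}$, we get the determinantal form by induction.

Let $P_{c,d}(x)=\binom dcx^c(1-x)^{d-c}$ be the Bernstein polynomials. We claim that $V_r$ is a nonnegative combination of determinants $\det(P_{c_i,d}(x_j))$ with $0\le c_1<c_2<\dots\le d$. This is clear for $d=0$. We have $1=\sum_eP_{e,d}$ and $d\int_0^xP_{c,d-1}=\sum_{e>c}P_{e,d}(x)$. So for $f_i=P_{c_i,d-1}$ the right side of \eqref{eq:det} equals
\[
d^{-M}\sum_{0\le e_0\le c_1<e_1\le c_2<\dots\le c_M<e_M\le d}\det(P_{e_i,d}(x_j^+)).
\]
If $x_0^+=0$, only the terms with $e_0=0$ survive, and each reduces to a minor with a plus sign. The same holds for $x_M^+=1$ and $e_M=d$. This proves the claim. Finally $P_{c,d}(x)=\binom dce^{cu}(1+e^u)^{-d}$, which gives \eqref{eq:volume}.
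\end{proof}

The number of Young books is $N!$ times the integral over $x_1<\dots<x_n$ of the product of the functions $V_0$ of the pages. For staircases this is \eqref{eq:Selberg}, up to an explicit factor. In general, Proposition~\ref{prop:volume} shows that the integrand has the form \eqref{eq:density} below, with $\beta=m$.

\begin{thm}\label{thm:general}
Let $\beta>0$. Let $\Psi_n$ be spherical weights on $\R^n$ of width $O(n)$, and let $W_n$ be smooth functions on $\R$ whose first three derivatives are bounded uniformly in $n$. Let $u\in\R^n$ be random, with density proportional to
\begin{equation}\label{eq:density}
|\Delta(u)|^\beta\,\Psi_n(u)\prod_{i=1}^ne^{-nW_n(u_i)} .
\end{equation}
Suppose that $\frac1n\sum_i\delta_{u_i}$ converges in probability, in the Wasserstein-$1$ distance, to a nonrandom measure $\mu$. Then $\mu$ has a bounded continuous density $\rho$. If $E_n\to E$ and $\rho(E)>0$, then $\{n\rho(E)(u_i-E_n):1\le i\le n\}$ converges to $\Sine_\beta$.
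\end{thm}

The theorem also applies to matrix models. Suppose that Hermitian matrices $X$ and $Y=(Y_1,\dots,Y_l)$ have joint law proportional to $\exp(-n\tr W(X)+n\tr XP(Y))\,dX\,d\pi(Y)$. Here $W$ is as in the theorem, $\pi$ is any measure invariant under simultaneous conjugation, and $P$ is a self-adjoint polynomial with $\|P(Y)\|=O(1)$ on the support of $\pi$. After adding a constant to $P$ and a linear function to $W$, the eigenvalues of $X$ have the density \eqref{eq:density} with $\beta=2$. The coupling need not be small.

\section{Loop equations}\label{sec:loop}

In this section and the next we prove Theorem~\ref{thm:general}. It suffices to prove it along some subsequence of any given sequence, so we pass to subsequences freely. In particular $W_n'\to W'$ and $W_n''\to W''$ locally uniformly for some $W$. Constants $C$ do not depend on $n$. Call a sequence of vectors $u=u^{(n)}$ \emph{typical} if its empirical measures tend to $\mu$ in the Wasserstein-$1$ distance. By Skorokhod's theorem we may assume that our random sequence is almost surely typical.

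Put $h_i=g_i-W_n'(u_i)$. The quantities $g_i,h_i,q_i,\tau_i,R_i$ are all bounded, by \eqref{eq:q}. For a vector field $v$ that commutes with permutations and is bounded together with its first two derivatives, define
\[
\delta(v)=\sum_i\partial_iv_i+\beta\sum_{i<j}\frac{v_i-v_j}{u_i-u_j}+n\sum_ih_iv_i .
\]

\begin{lem}\label{lem:ibp}
If $\Phi$ is symmetric, bounded and has a bounded continuous gradient, then $\EE[\Phi\,\delta(v)]=-\EE[v\cdot\nabla\Phi]$. Moreover,
\begin{equation}\label{eq:var}
\EE|\delta(v)|^2\le\EE\Bigl[\sum_{i,j}|\partial_jv_i|^2+\beta\sum_{i<j}\Bigl|\frac{v_i-v_j}{u_i-u_j}\Bigr|^2+Cn\sum_i|v_i|^2\Bigr].
\end{equation}
\end{lem}

\begin{proof}
Let $p$ be the density. Then $\delta(v)=\operatorname{div}(pv)/p$, and $p$ vanishes when two coordinates coincide. So the first identity is the divergence theorem. For \eqref{eq:var} we may take $v$ real. Use the identity with $\Phi=\delta(v)$, and use $\EE\,\delta((v\cdot\nabla)v)=0$. This gives
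\[
\EE\,\delta(v)^2=\EE\Bigl[\sum_{i,j}\partial_iv_j\,\partial_jv_i-v\cdot(\nabla^2\log p)v\Bigr].
\]
Since $F$ is convex, its contribution to the right side is nonpositive, and \eqref{eq:var} follows.
\end{proof}

For $z=E+\ii\eta$ with $\eta>0$, put
\[
S(z)=\frac1n\sum_j\frac1{u_j-z},\qquad H(z)=\frac1n\sum_j\frac{h_j}{u_j-z},\qquad\cE(z)=\frac\beta2S(z)^2-H(z).
\]
Let $*$ be the index of the point $u_j$ nearest to $E$. Then $H=(g_*-W_n'(E))S+A-w_n$, where
\begin{equation}\label{eq:A}
A(z)=\frac1n\sum_j\frac{g_j-g_*}{u_j-z},\qquad w_n(z)=\frac1n\sum_j\frac{W_n'(u_j)-W_n'(E)}{u_j-z}.
\end{equation}

\begin{lem}\label{lem:apriori}
Uniformly for $E\in\R$ and $1/n\le\eta\le1$, we have $\EE|S|^4\le C$ and $\|\cE\|_2\le C/(n\eta)$.
\end{lem}

\begin{proof}
For $v_i=1/(u_i-z)$ we have $\delta(v)/n^2=-\cE+(\frac\beta2-1)n^{-2}\sum_iv_i^2$, and $\sum_i|v_i|^2=n\im S/\eta$. Hence \eqref{eq:var} gives $\EE|\cE|^2\le C(1+\EE|S|^2)/(n\eta)^2$. Since $|u_j-u_*|\le2|u_j-z|$, Lemma~\ref{lem:monotone} gives $|A|\le2R_*\le C$. Also $|w_n|\le C$. Thus $|H|\le C(1+|S|)$, and so $\EE|S|^4\le C(1+\EE|S|^2)$. Both bounds follow.
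\end{proof}

Therefore $s(z)=\int d\mu(x)/(x-z)$ is bounded in the upper half-plane, and $\mu$ has a bounded density $\rho$. The next lemma is deterministic. We will later apply it to other weights as well.

\begin{lem}\label{lem:stable}
Let $e^{F}$ be a sequence of spherical weights of width $O(n)$. Suppose that for each $\phi\in C_c^\infty(\R)$ there is $C$ such that, for each small $\eps>0$, some typical sequence satisfies
\begin{equation}\label{eq:second}
F(u+\eps\phi(u))+F(u-\eps\phi(u))-2F(u)\le C\eps^2n^2+o(n^2),
\end{equation}
where $\phi$ acts coordinatewise. Then along a subsequence there is a bounded nondecreasing function $g$ with the following property. Let $E$ be a continuity point of $g$ such that $\mu$ charges $(E-\eps,E)$ and $(E,E+\eps)$ for all $\eps>0$. If $u$ is any typical sequence and $u_{i_n}\to E$, then $g_{i_n}\to g(E)$ and $\tau_{i_n}\to0$.
\end{lem}

\begin{proof}
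Put $D_n(\eps)=n^{-2}(F(u+\eps\phi(u))-F(u))$. As $F$ is symmetric and $|\partial_iF|\le Cn$, the values of $D_n(\eps)$ along two typical sequences differ by $o(1)$. By convexity,
\[
-D_n(-\eps)/\eps\le\frac1n\sum_ig_i\phi(u_i)\le D_n(\eps)/\eps .
\]
The two bounds differ by at most $C\eps+o(1)$. Hence the values of the middle sum along two typical sequences also differ by $o(1)$.

Fix one typical sequence. Its $g_i$ are the values at $u_i$ of a bounded nondecreasing function. By Helly's theorem these functions converge to some $g$ along a subsequence. It follows that $\frac1n\sum g_i\phi(u_i)\to\int g\phi\,d\mu$ for every typical sequence and every $\phi$. By Lemma~\ref{lem:monotone}, $g_{i_n}$ lies between averages of the $g_j$ taken just to the left and just to the right of $E$. So $g_{i_n}\to g(E)$.

The sequence stays typical if $u_{i_n}$ is moved by $t/n$ with $|t|\le1$. Integrating in $t$, we get $\log\av{e^{\pm B_{ii}/n}}\to\pm g(E)$ for $i=i_n$. Since $\av{e^{B_{ii}/n}}\av{e^{-B_{ii}/n}}\ge1+\tau_i$, we conclude that $\tau_{i_n}\to0$.
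\end{proof}

The weights $\Psi_n$ satisfy \eqref{eq:second}. Indeed, by a change of variables, each of the two quantities
\[
\frac{p(u\pm\eps\phi(u))}{p(u)}\prod_i(1\pm\eps\phi'(u_i))
\]
has expectation one. So with probability tending to one both are at most $e^n$. Add their logarithms. The factors of $p$ other than $\Psi_n$ contribute $O(\eps^2n^2)$, and \eqref{eq:second} follows.

Let $g$ be the resulting function, and put
\[
h=g-W',\qquad w(x)=\int\frac{W'(y)-W'(x)}{y-x}\,d\mu(y).
\]
The condition on $E$ in Lemma~\ref{lem:stable} holds $\mu$-almost everywhere. Therefore the averages over $i$ of $|g_i-g(u_i)|$ and of $\tau_i$ tend to zero.

\begin{prop}\label{prop:macro}
The density $\rho$ is continuous. Along a subsequence there is a bounded nondecreasing function $q$ such that the following holds whenever $\rho(E)>0$. The functions $g$ and $q$ are continuous at $E$, the function $s(z)$ has a limit $s_0=\alpha+\ii\pi\rho(E)$ as $z\to E$, and
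\begin{equation}\label{eq:macro}
h(E)=\beta\alpha,\qquad q(E)-g(E)^2-w(E)=-\frac\beta2|s_0|^2 .
\end{equation}
Almost surely, $q_{i_n}\to q(E)$ whenever $u_{i_n}\to E$.
\end{prop}

\begin{proof}
Fix $z$. Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:loop1}
\frac\beta2s(z)^2=\int\frac{h(x)\,d\mu(x)}{x-z}.
\end{equation}
Next take $v_i=h_i/(u_i-z)$. The matrix $(\partial_jg_i)$ is positive semidefinite with trace $n\sum\tau_i=o(n^2)$, so $\sum_{i,j}(\partial_jg_i)^2=o(n^4)$. Also $\sum_{j\ne i}((g_i-g_j)/(u_i-u_j))^2\le n^2R_i^2$. Thus \eqref{eq:var} shows that $\delta(v)/n^2\to0$ in probability. On the other hand,
\[
\frac{\delta(v)}{n^2}=\frac1n\sum_i\frac1{u_i-z}\Bigl(\tau_i+h_i^2+\frac\beta{2n}\sum_{j\ne i}\frac{h_i-h_j}{u_i-u_j}\Bigr)-\frac\beta2HS+O(1/n).
\]
Substitute \eqref{eq:q}. Every term has a nonrandom limit, except possibly $\frac1n\sum q_i/(u_i-z)$, so this term has one too. Hence, along a subsequence, $\frac1n\sum q_i\delta_{u_i}$ converges almost surely to a nonrandom measure $q\mu$. By Lemma~\ref{lem:monotone} we can choose $q$ nondecreasing. We obtain
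\begin{equation}\label{eq:loop2}
\frac{\beta^2}4s(z)^3=\int\frac{Q(x)\,d\mu(x)}{x-z},\qquad Q=h^2+\frac\beta2(q-g^2-w).
\end{equation}

The functions $h$ and $Q$ are bounded and have one-sided limits everywhere. Let $h_+,Q_+$ be their right limits at a point $x_0$, and consider the region
\[
\Omega_\eps=\{x+\ii\eta:\ x_0<x<x_0+\eps,\ 0<\eta<\eps(x-x_0)\}.
\]
Write $s=a+\ii b$. The imaginary parts of the right sides of \eqref{eq:loop1} and \eqref{eq:loop2} are Poisson integrals. For $z\in\Omega_\eps$ the Poisson kernel has mass $O(\eps)$ outside $(x_0,x_0+2\eps)$. Since $\rho$ is bounded, we get, uniformly on $\Omega_\eps$ as $\eps\to0$,
\[
b\,(\beta a-h_+)\to0,\qquad b\,\Bigl(\frac{\beta^2}4(3a^2-b^2)-Q_+\Bigr)\to0 .
\]
Hence $b(b^2-\psi)\to0$ with $\psi=(3h_+^2-4Q_+)/\beta^2$. The regions $\Omega_\eps$ are connected and nested, so $b$ tends to a single root of this cubic. Thus $\rho$ has an essential right limit at $x_0$, and similarly an essential left limit.

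If the boundary values of a bounded harmonic function have different one-sided limits at a point, then its conjugate grows logarithmically there. As $s$ is bounded, the two limits of $\rho$ agree. So $\rho$ has a continuous version.

Suppose that $\rho(E)>0$. Almost everywhere near $E$, the boundary values satisfy $\beta a=h$ and $\beta^2(3a^2-b^2)=4Q$. By the same fact, applied to $a$, the function $h$ has no jumps near $E$. So $g$ is continuous near $E$, and then so is $q$. The boundary values of $s$ are now continuous near $E$. This gives the limit $s_0$ and the identities \eqref{eq:macro}. The last assertion follows from monotonicity, as in Lemma~\ref{lem:stable}.
\end{proof}

From now on $\rho(E)>0$ and $E_n\to E$. The main estimate carries the limit $s_0$ down to the scale $1/n$.

\begin{prop}\label{prop:local}
For every fixed $\zeta$ with $\im\zeta\ge1$,
\[
\limsup_{n\to\infty}\|S(E_n+\zeta/n)-s_0\|_2\le C/\im\zeta,
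\]
where $C$ does not depend on $\zeta$ or on the sequence $E_n$.
\end{prop}

\begin{proof}
Changing $E_n$, we may assume that $\zeta$ is imaginary. Let $z=E_n+\ii\eta$, let $u_*$ be the point nearest to $E_n$, and put $d=|u_*-E_n|$. Almost surely $d\to0$. Below, $o(1)$ denotes a quantity that almost surely tends to zero, uniformly in $0<\eta\le\eta_n$, for any sequence $\eta_n\to0$. Put $R=q(E)-g(E)^2$. We bound the function $A$ of \eqref{eq:A} from both sides.

By Lemma~\ref{lem:monotone}, $(g_j-g_*)(u_j-E_n)\ge0$ for all $j$. So $\re A$ is nonincreasing in $\eta$. Let $n\to\infty$ with $\eta$ fixed, and then let $\eta\to0$. By \eqref{eq:loop1} and \eqref{eq:macro}, $A$ tends to $\frac\beta2s_0^2-h(E)s_0+w(E)=R$. Therefore
\[
\re A\ge R-o(1).
\]
For the upper bound put
\[
P=\frac1n\sum_j\frac{|g_j-g_*|\,\eta}{|u_j-z|^2}.
\]
Since $g$ is continuous at $E$, we have $P\le o(1)(1+\im S)$. Clearly $|\im A|\le P$. If $u_j$ and $u_*$ lie on the same side of $E_n$, then $|u_j-u_*|\le|u_j-E_n|$. Otherwise $|u_j-u_*|=|u_j-E_n|+d$. In both cases, for $j\neq *$,
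\[
\frac{(g_j-g_*)(u_j-E_n)}{|u_j-z|^2}\le\frac{g_j-g_*}{u_j-u_*}+\frac{d\,|g_j-g_*|}{|u_j-z|^2}.
\]
Summing, and using \eqref{eq:q} and Proposition~\ref{prop:macro}, we get
\[
\re A\le R_*+\frac d\eta P\le q_*-g_*^2+\frac d\eta P=R+o(1)+\frac d\eta P .
\]
Thus $|A-R|\le o(1)(1+d/\eta)(1+|S|)$. Also $w_n=w(E)+o(1)$. By \eqref{eq:macro}, the definition of $\cE$ now reads
\[
\frac\beta2(S-s_0)(S-\overline{s_0})=\cE+o(1)(1+d/\eta)(1+|S|).
\]
Since $\im S\ge0$ and $\im s_0>0$, we have $1+|S|\le C|S-\overline{s_0}|$. Hence
\begin{equation}\label{eq:self}
|S-s_0|\le C|\cE|+o(1)(1+d/\eta).
\end{equation}

We claim that $nd$ is tight. Let $\eps>0$ be small and $\Lambda\ge1$. By Lemma~\ref{lem:apriori}, outside an event of probability $C/(\eps\Lambda)^2$ we have $|\cE|\le\eps$ for all $\eta=2^l/n$ in $[\Lambda/n,1]$. Suppose also that $nd\ge4\Lambda$, and choose such an $\eta$ in $(d/4,d/2]$. By \eqref{eq:self}, both $S(E_n+\ii\eta)$ and $S(E_n+2\ii\eta)$ are within $C\eps+o(1)$ of $s_0$. But no point lies within distance $2\eta$ of $E_n$, so
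\[
\im S(E_n+\ii\eta)\le\tfrac45\im S(E_n+2\ii\eta).
\]
For small $\eps$ and large $n$ this is impossible, which proves the claim.

For $\eta=\im\zeta/n$ the last term in \eqref{eq:self} therefore tends to zero in probability. The two bounds of Lemma~\ref{lem:apriori} finish the proof.
\end{proof}

\section{The $\Sine_\beta$ process}\label{sec:sine}

We now identify the local limit. For a regular set $\xi$ not containing $0$, put
\[
\Pi_\xi(\zeta)=\lim_{L\to\infty}\prod_{x\in\xi,\ |x|\le L}(1-\zeta/x).
\]
Consider the following conditions on a point process $\xi$, for a given intensity $\rho_0>0$.
\begin{itemize}
\item[(a)] The law of $\xi$ is translation invariant.
\item[(b)] $\EE(\#(\xi\cap[0,X])-\rho_0X)^2\le C\log^2(2+X)$ for all $X\ge0$.
\item[(c)] Let $I=[-L,L]$. Given $\xi\setminus I$ and the number of points in $I$, these points have density proportional to $|\Delta(y)|^\beta\prod_i|\Pi_{\xi\setminus I}(y_i)|^\beta$.
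\end{itemize}
Under (a) and (b), the Borel--Cantelli lemma along $X=\pm l^{3/2}$ shows that the error in (b) is almost surely $O(|X|^{0.38})$. In particular $\xi$ is regular. The process $\Sine_\beta$ is translation invariant, and with $\rho_0=1$ it satisfies (b) by \cite{NVvar} and (c) by \cite[Theorem~1.1]{DHLM}.

Put $x_j=n(u_j-E_n)$, $\xi_n=\{x_j\}$, $\Pi_n(\zeta)=\prod_j(1-\zeta/x_j)$ and $S_n(\zeta)=\sum_j1/(x_j-\zeta)=S(E_n+\zeta/n)$.

\begin{prop}\label{prop:gibbs}
The sequence $\xi_n$ is tight, and every subsequential limit $\xi$ satisfies \textup{(a)}, \textup{(b)} and \textup{(c)} with $\rho_0=\rho(E)$.
\end{prop}

\begin{proof}
The number of points of $\xi_n$ in $[x,x+1]$ is at most $2\im S_n(x+\ii)$. So it is bounded in $L^4$, uniformly in $x$ and $n$. This gives tightness.

(a) Let $\Phi(\xi_n)=\exp(-\sum\phi(x_j))$ with $0\le\phi\in C_c^\infty$. Take $v_i=\chi(x_i)/n$, where $\chi\in C_c^\infty$ equals $1$ on a large interval. For $t$ in a given bounded set, Lemma~\ref{lem:ibp} gives $|\frac d{dt}\EE\Phi(\xi_n+t)|\le\|\delta(v)\|_2$. By \eqref{eq:var} and the bound on unit intervals,
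\[
\limsup_n\EE\,\delta(v)^2\le C\sum_{a,b\in\mathbb Z}\ \sup_{x\in[a,a+1],\,x'\in[b,b+1]}\Bigl(\frac{\chi(x)-\chi(x')}{x-x'}\Bigr)^2 .
\]
Choose $\chi(x)=\omega(Y^{-1}\log(2+x^2))$, where $\omega$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $|a|\le|b|$ the supremum is at most
\[
CY^{-2}(1+|b|)^{-2}\log^2\Bigl(2+\frac{1+|b|}{1+|a|}\Bigr),
\]
and it vanishes unless $|a|\le e^Y+1$. So the sum is $O(1/Y)$. Letting $Y\to\infty$ shows that $\EE\Phi(\xi+t)$ does not depend on $t$.

(b) Let $X\ge1$. Apply Cauchy's theorem on the rectangle with corners $\ii$, $X+\ii$, $X+\ii X$, $\ii X$. Proposition~\ref{prop:local} gives
\[
\limsup_n\Bigl\|\int_0^X(S_n(t+\ii)-s_0)\,dt\Bigr\|_2\le C\log(2+X).
\]
The imaginary part of the integral is $\sum_j(\arctan x_j+\arctan(X-x_j))-\pi\rho_0X$. The $j$th summand differs from $\pi\mathbf 1_{[0,X]}(x_j)$ by at most $C/(1+|x_j|)+C/(1+|X-x_j|)$, and by at most $CX/x_j^2$ if $|x_j|>2X$. The sum of these differences is $O(\log(2+X))$ in $L^2$. Fatou's lemma gives (b).

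(c) We first show that, for every $\eps>0$,
\begin{equation}\label{eq:far}
\lim_{L\to\infty}\limsup_n\PP\Bigl(\Bigl|\sum_{|x_j|>L}\frac1{x_j}-\alpha\Bigr|+\sum_{|x_j|>L}\frac1{x_j^2}>\eps\Bigr)=0 .
\end{equation}
The second sum is at most $2\im S_n(\ii L)/L$. The first sum equals $\re S_n(\ii L)+L^{-1}\sum_j\psi(x_j/L)$, where $\psi(x)=\mathbf 1_{|x|>1}/x-x/(1+x^2)$ is odd and $O((1+|x|)^{-3})$. As $n\to\infty$ the sum involving $\psi$ converges in law to the corresponding sum over $\xi$. By regularity that sum tends to $\rho_0\int\psi=0$ as $L\to\infty$. So \eqref{eq:far} follows from Proposition~\ref{prop:local}.

Consequently,
\begin{equation}\label{eq:Pi}
(\xi_n,\Pi_n)\longrightarrow(\xi,\ e^{-\alpha\zeta}\Pi_\xi)
\end{equation}
in law, with locally uniform convergence in the second coordinate. We may assume that this holds almost surely. Moving the points in $I$ within $I$ keeps $u$ typical. By Lemma~\ref{lem:stable}, the function $F-n\sum W_n(u_i)$ of their positions $y$ is therefore a constant plus $h(E)\sum y_i+o(1)$, uniformly. Their conditional density is thus proportional to
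\[
(1+o(1))\,|\Delta(y)|^\beta\prod_i|\Pi_{\xi\setminus I}(y_i)|^\beta e^{(h(E)-\beta\alpha)y_i},
\]
with $o(1)$ uniform on compact subsets of the interior of $I$, and with a uniform upper bound on $I$. The exponentials disappear by \eqref{eq:macro}. The law of $\xi_n$ is invariant under resampling from its conditional density. Passing to the limit gives (c).
\end{proof}

Theorem~\ref{thm:general} now follows, after rescaling, from the next proposition. Its proof uses the convexity of the conditional laws, in the spirit of \cite{BEY,EHL}.

\begin{prop}\label{prop:unique}
A point process satisfying \textup{(a)}, \textup{(b)} and \textup{(c)} with $\rho_0=1$ is $\Sine_\beta$.
\end{prop}

\begin{proof}
We show that two such processes have the same Palm measure. Under the Palm measure, label the points increasingly with $x_0=0$. The gaps form a stationary sequence. The original process, seen from its first nonnegative point, has the Palm law weighted by $|x_{-1}|$. So under the Palm measure $x_j-j=O(|j|^{0.38})$ almost surely, and (c) gives the conditional law of $x_1,\dots,x_K$ given the other points.

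Put $\lambda=(K+1)/x_{K+1}$ and $y_i=\lambda x_i$. Given the exterior points, the law $\pi$ of $0<y_1<\dots<y_K<K+1$ has density proportional to $\Delta(y)^\beta\exp\sum_iU(y_i)$. Here $U$ is concave, with
\[
U'(y)=\beta\lim_{J\to\infty}\sum_{|j|\le J,\ j\notin[1,K]}\frac1{y-\lambda x_j}.
\]
Let $a=2/5$, and let $\mathcal A$ be the set where $|y_i-i|\le3K^a$ for all $i$, $y_1\ge\frac1{2K}$ and $y_K\le K+1-\frac1{2K}$. Call the exterior \emph{good} if $\pi(\mathcal A)\ge1/2$ and $|x_j-j|\le\max(K,|j|)^a$ for all $j\notin[1,K]$. Its probability of being good tends to one as $K\to\infty$. For a good exterior, $\lambda=1+O(K^{a-1})$.

Let $U_0$ be defined like $U$, with $j$ in place of $\lambda x_j$. Let $e(y)$ be the distance from $y$ to $\{0,K+1\}$. If $e(y)\ge C_1K^a$ for a large constant $C_1$, then
\[
|U'(y)-U_0'(y)|\le CK^a/e(y).
\]
Indeed, the terms with $|j|\le3K$ contribute $O(K^a\sum|y-j|^{-2})$. The others contribute $O(K^{a-1})$ after pairing $j$ with $-j$. On each of the two intervals where $\frac1{2K}\le e(y)\le3C_1K^a$, the function $U-U_0$ varies by $O(K^a\log K)$. This is because the nearest $O(K^a)$ terms each vary by $O(\log K)$, while the rest have total derivative $O(1)$. Comparing each $y_i$ with $i$, we find that $\sum_i(U-U_0)(y_i)$ varies by $O(K^{2a}\log K)=o(K)$ on $\mathcal A$. Hence, if $\pi$ and $\pi'$ come from any two good exteriors,
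\begin{equation}\label{eq:compare}
\pi\le e^{o(K)}\pi'\quad\text{on }\mathcal A .
\end{equation}

Fix $\phi\in C_c^\infty(\R^r)$ and let
\[
\cO(y)=\sum_{i=1}^{K-r}\phi(y_{i+1}-y_i,\dots,y_{i+r}-y_{i+r-1}).
\]
Put $\mathcal D(v)=\sum_i(v_{i+1}-v_i)^2/(y_{i+1}-y_i)^2$. The Hessian of $-\log\pi$ is at least $\beta\mathcal D$. Since $\phi$ has compact support,
\[
|\nabla\cO\cdot v|\le C\sqrt{K\mathcal D(v)},\qquad|v\cdot(\nabla^2\cO)v|\le C\mathcal D(v).
\]
So for suitable constants $C_2$ and $t_0>0$, the function $-\log\pi(y)-t\cO(y)+C_2Kt^2$ is jointly convex for $|t|\le t_0$. By Pr\'ekopa's theorem, $\log\pi(e^{t\cO})-C_2Kt^2$ is concave in $t$. Therefore
\[
\pi(|\cO-\pi(\cO)|>\eps K)\le2e^{-c\eps^2K}
\]
for small $\eps$, and the same holds for $\pi'$. Together with \eqref{eq:compare} and $\pi(\mathcal A)\ge1/2$, this forces $\pi(\cO)-\pi'(\cO)=o(K)$, uniformly over good exteriors.

Now average over the exteriors of the two processes and divide by $K$. Since $\lambda\to1$, the expectation of $\phi(x_1-x_0,\dots,x_r-x_{r-1})$ is the same under the two Palm measures. These measures are therefore equal, and so are the processes.
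\end{proof}

\section{Random Young books}\label{sec:random}

In this section we prove Theorems~\ref{thm:spine} and~\ref{thm:pages}. Let $U_{(1)}<\dots<U_{(N)}$ be the order statistics of $N$ independent uniform variables on $(0,1)$, independent of $T$. Put $x(c)=U_{(T(c))}$ for each cell $c$. This is a uniformly random increasing filling of the book by numbers in $(0,1)$. We first prove both theorems with $x$ in place of $T/N$.

Note that $n^2/2\le N\le Cn^2$, and that $\max_j|U_{(j)}-j/N|\to0$ in probability. We use the coordinate $u=\log(x/(1-x))$, and let $\mu$ be the image in this coordinate of the limit measure in Theorem~\ref{thm:spine}.

\begin{lem}\label{lem:lln}
The limit measure has no mass at $0$ or $1$. For fixed $p$ and $r$, the empirical measure of the $u$-values on the $r$th diagonal of the $p$th page converges in probability to $\mu$ in the Wasserstein-$1$ distance.
\end{lem}

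\begin{proof}
The $i$th cell of a diagonal is weakly larger than at least $\binom{i+1}2$ cells of its page. So its value is at least $U_{(i(i+1)/2)}$, and the expected square of its logarithm is at most $C(1+\log^2(n/i))$. A symmetric bound holds for $1-x$. Thus $\frac1n\EE\sum u_i^2\le C$ on the diagonal. By interlacing, it remains to show that for each $t\in(0,1)$ the number of spine entries below $t$ has variance $O(n)$.

Extend every page by giving the cell $(i,i+r)$ the value $0$ if $i<a_r$ and the value $1$ if $i>b_r$. In the first page let $H_r=\max\{i:x(i,i+r)<t\}$ for $0\le r\le D$. Then $H_D$ is not random, $H_r-H_{r+1}\in\{0,1\}$, and $H_0$ is the number in question.

Condition on $H_r,\dots,H_D$. The result is the uniform measure on weakly increasing fillings in which each cell is restricted to one of the sets
\[
\{0\},\qquad(0,t),\qquad(0,1),\qquad(t,1),\qquad\{1\}.
\]
This measure increases stochastically when the sets move to the right in the list. To see this, use the following form of Holley's inequality \cite{KR}: if two probability densities with respect to a product measure satisfy $f_1(x)f_2(y)\le f_1(x\wedge y)f_2(x\vee y)$, then the second dominates the first. Here each factor of the product measure is Lebesgue measure plus atoms at $0$ and $1$.

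Fix $H_{r+1},\dots,H_D$, and compare the two possibilities $H_r=j$ and $H_r=j+1$. The sets for $j+1$ lie weakly to the left of those for $j$. They lie weakly to the right of those for $j$ translated by $(1,1)$ in all pages. Hence the two conditional expectations of $H_0$ differ by at most one. The martingale $\EE[H_0\mid H_r,\dots,H_D]$ thus has increments bounded by one, and $\operatorname{Var}H_0\le D$.
\end{proof}

By Proposition~\ref{prop:volume}, the $u$-values on the spine have the density \eqref{eq:density} with $\beta=m$ and
\[
nW_n(u)=(d_1+\dots+d_m+2)\log(1+e^u)-u,
\]
where $d_p+1$ is the width of the $p$th page. So Theorem~\ref{thm:general} applies. Changing back to the coordinate $x$ gives Theorem~\ref{thm:spine} for the real filling.

For the pages we need the law of one diagonal given the previous one. The alternating bounds below are of Chebyshev--Markov--Stieltjes type.

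\begin{lem}\label{lem:lagrange}
Let $-\infty\le x_0<\dots<x_M\le\infty$. Let $f_1,\dots,f_M$ be continuous integrable functions on $(x_0,x_M)$ with $\det(f_i(y_j))>0$ whenever $y_1<\dots<y_M$. Let $y_j\in(x_{j-1},x_j)$ be random, with joint density proportional to this determinant. In the span of $1$ and the primitives of the $f_i$, let $\ell_0,\dots,\ell_M$ be the basis with $\ell_i(x_j)=\delta_{ij}$. Put $\Lambda_i=\ell_i+\dots+\ell_M$. Then, for $t_j\in(x_{j-1},x_j)$ and any set $J$ of indices,
\begin{equation}\label{eq:cdf}
\PP(y_j\le t_j\text{ for all }j\in J)=\det\bigl(\Lambda_i(t_j)-\mathbf 1_{j>i}\bigr)_{i,j\in J}.
\end{equation}
If $t\in(x_{j-1},x_j)$, then $|\Lambda_l(t)|\le|\ell_l(t)|$ for $j<l<M$, and $|1-\Lambda_l(t)|\le|\ell_l(t)|$ for $0<l<j-1$.
\end{lem}

\begin{proof}
The basis exists by \eqref{eq:det}. The integral of $\Lambda_i'$ over the $j$th interval is $\delta_{ij}$. So the density is $\det(\Lambda_i'(y_j))$, and integrating it gives \eqref{eq:cdf}.

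A nonzero combination of the $f_i$ has at most $M-1$ zeros. Hence $\Lambda_i'$ changes sign exactly once in each interval other than the $i$th, and has no other zeros. On the $j$th interval it follows that $\Lambda_i$ has sign $(-1)^{i-j}$ if $i>j$, and that $1-\Lambda_i$ has sign $(-1)^{j-i}$ if $i<j$. Since $\ell_l=\Lambda_l-\Lambda_{l+1}$, the bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pages} for the real filling]
We use the local coordinate $n(u-E_n)$, where $E_n$ and $E$ correspond to $t_n$ and $t$. Rescaling to intensity one at the end divides all drifts by $\rho(E)$. Assume that $d_p/n\to\kappa_p$, so that $W'(E)=t\sum_p\kappa_p$.

\emph{The drifts.} Consider the spherical weight in \eqref{eq:volume} for the $r$th diagonal of the $p$th page. It satisfies \eqref{eq:second}. Indeed, $\log V_r$ is concave along $x\pm\eps x(1-x)\phi(u)$. This motion is $u\pm\eps\phi(u)+O(\eps^2)$, and the other factors in \eqref{eq:volume} have second differences $O(\eps^2n^2)$. Lemma~\ref{lem:stable} therefore gives a function $g^{p,r}$.

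This function does not depend on $r$. To see this, apply the map $u\mapsto u+\eps\phi(u)$ to both diagonals in \eqref{eq:rec}, and write $x^\eps,y^\eps$ for the images. The map preserves interlacing, and the derivative of the logarithm of its Jacobian is $O(n)$. So at $\eps=0$ the quantities $n^{-2}\partial_\eps\log V_r(x^\eps)$ and $n^{-2}\partial_\eps\log V_{r+1}(y^\eps)$ have the same expectation up to $O(1/n)$. By Lemma~\ref{lem:lln} the explicit factors in \eqref{eq:volume} contribute the same limit to both. Hence $\int\phi g^{p,r}d\mu=\int\phi g^{p,r+1}d\mu$ for all $\phi$.

Write $g^p$ for the common function. The $g^p$ are nondecreasing and their sum is $g$ almost everywhere near $E$, so each is continuous at $E$. Put
\[
\gamma_p=g^p(E)-\kappa_pt-\alpha .
\]
Then $\sum_p\gamma_p=h(E)-m\alpha=0$ by \eqref{eq:macro}.

\emph{One step.} We add one diagonal at a time. Given the diagonals already revealed, the next diagonal of the $p$th page has the law in Lemma~\ref{lem:lagrange}, with nodes $x^+$. Suppose inductively that the revealed diagonals converge jointly, and let $\xi=\{x_i\}$ be the limit of the last one in this page. It is regular and translation invariant. By interlacing, the sums in \eqref{eq:far} for this diagonal differ from those for the spine by $O(r/L)$. So \eqref{eq:Pi} holds for it, and we may assume that all convergence is almost sure.

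By \eqref{eq:det} and Cramer's rule, $\ell_i$ is the ratio by which $V_r$ changes when its $i$th point is moved. Label the points from the origin. Then \eqref{eq:volume}, \eqref{eq:Pi} and Lemma~\ref{lem:stable} show that, in the local coordinate,
\begin{equation}\label{eq:ell}
\ell_i(\zeta)\longrightarrow\ell_i^\infty(\zeta)=\frac{\Pi_\xi(\zeta)\,e^{\gamma_p(\zeta-x_i)}}{(\zeta-x_i)\,\Pi_\xi'(x_i)}.
\end{equation}

Almost surely $\liminf_{|i|\to\infty}|\ell_i^\infty(\zeta)|=0$ for every $\zeta$. Otherwise the positive numbers $|\Pi_\xi'(x_i)|e^{\gamma_px_i}$ would tend to zero, and their maximum would be attained on a finite nonempty set of points. Translating $\xi$ multiplies all these numbers by a common factor, so this set moves with $\xi$. A translation invariant process has no such set.

The difference $\Lambda_i-\Lambda_l$ is a finite sum of the functions $\ell_j$, up to sign. Choose $l$ with $|l|$ large and $\ell_l^\infty(\zeta)$ small. The bounds in Lemma~\ref{lem:lagrange} then show that each $\Lambda_i(\zeta)$ converges, to a limit determined by the functions $\ell_j^\infty$ alone. By \eqref{eq:cdf}, the conditional law of the next diagonal has a limit determined by the $\ell_j^\infty$.

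\emph{Identification.} Write $\gamma=\gamma_p$, and consider \eqref{eq:bead} truncated at a finite $L$. For $\gamma\ne0$ its solutions $y_j$ satisfy
\[
\gamma+\sum_i\frac{w_i}{\zeta-x_i}=\gamma\,\frac{\prod_j(\zeta-y_j)}{\prod_i(\zeta-x_i)}.
\]
Thus $\sum w_i=\gamma(\sum x_i-\sum y_j)$. By Cauchy's determinant, the Jacobian of $y\mapsto w$ is proportional to $\Delta(y)$. So $y$ has density proportional to $\Delta(y)e^{\gamma\sum y_j}$ on the interlacing set. For $\gamma=0$ there is one solution fewer, and the same computation, with $\sum w_i$ as an extra variable, gives the density $\Delta(y)$.

This is again the setting of Lemma~\ref{lem:lagrange}, with one node at infinity if $\gamma\ne0$. Here
\[
\ell_i(\zeta)=e^{\gamma(\zeta-x_i)}\prod_{j\ne i}\frac{\zeta-x_j}{x_i-x_j},
\]
which tends to $\ell_i^\infty(\zeta)$ as $L\to\infty$. The solutions of the truncated equation converge to those of \eqref{eq:bead}. So the limit found above is the bead step with drift $\gamma_p$. The new diagonal is again regular and translation invariant, and the induction continues.
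\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:spine} and~\ref{thm:pages}]
It remains to return from $x$ to $T/N$. Assume that $n^2/N$ converges. Uniformly for $|j/N-t_n|\le L/n$, with $L$ fixed,
\[
n\varrho(t)(U_{(j)}-j/N)=Z_n+o(1)
\]
in probability. Here $Z_n$ is independent of $T$ and converges to a nondegenerate centered Gaussian $Z$. So the rescaled processes built from $T/N$ are tight. If $\xi'$ is a subsequential limit of them, then $\xi'+Z$ has the law of the limit $\xi$ found above, with $Z$ independent of $\xi'$.

Let $\Phi$ be bounded and continuous, and put $f(s)=\EE\Phi(\xi'+s)$. Since $\xi$ is translation invariant, the convolution of $f$ with the law of $Z$ is the constant $\EE\Phi(\xi)$. The Fourier transform of a Gaussian has no zeros, so the bounded continuous function $f$ is the same constant. Hence $\xi'$ has the law of $\xi$.
\end{proof}

\section{Generalized Young books and truncated shapes}\label{sec:generalized}

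Kim and Oh also considered books whose diagonal cells are larger squares. We extend Theorem~\ref{thm:spine} to these.

\begin{defn}
Fix $k\ge1$ and take a book whose $m$ pages have size $kn$. For $1\le i\le n$, merge into a single cell all cells, in all pages, whose row and column both lie in $\{(i-1)k+1,\dots,ik\}$. The $n$ merged cells form the spine. A \emph{$k$-Young book} is a standard filling of the resulting cells that increases along the rows and columns of every page.
\end{defn}

For staircase pages these are the $((k^n),\mathbf r,\mathbf s)$-Young books of \cite{KimOh}.

\begin{thm}\label{thm:k}
Theorem~\ref{thm:spine} holds for $k$-Young books, with $\Sine_{k^2m}$ in place of $\Sine_m$.
\end{thm}

\begin{proof}
Consider one page before merging, and let the $k$ spine values of the $i$th block tend to $x_i$. By \eqref{eq:det}, the volume of the triangle of cells inside a block is a constant times the Vandermonde product of its $k$ values. Divide $V_0$ by these $n$ products and pass to the limit. By \eqref{eq:volume}, the volume of the merged page is a constant times
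\[
\Delta(u)^{k^2}\,\Psi(u\otimes\mathbf 1_k)\prod_{i=1}^n(1+e^{u_i})^{-kd}\bigl(x_i(1-x_i)\bigr)^{-\binom k2},
\]
where $u\otimes\mathbf 1_k$ repeats each coordinate $k$ times. The function $\Psi(u\otimes\mathbf 1_k)$ is a spherical weight on $\R^n$ of width $kd$. Its measure is the image of $\nu$ under the partial trace over $\mathbb C^k$. So the spine has a density of the form \eqref{eq:density} with $\beta=k^2m$.

The proof of Lemma~\ref{lem:lln} applies to the spine, with the translation $(k,k)$ in place of $(1,1)$. The martingale increments are then at most $k$. Theorem~\ref{thm:general} gives the result for real fillings, and the return to $T/N$ is unchanged.
\end{proof}

When $m=1$, each merged cell can be replaced by the single cell $((i-1)k+1,ik)$ in its northeast corner, as in \cite{KimOh}. A $k$-Young book then becomes an ordinary standard Young tableau of a truncated shape. Its southwest boundary is a staircase with steps of size $k$ and one extra cell in each step. Its northeast boundary is arbitrary.

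\begin{cor}
Under the hypotheses of Theorem~\ref{thm:spine}, the entries in the $n$ extra cells of a uniformly random standard Young tableau of such a truncated shape converge locally to $\Sine_{k^2}$.
\end{cor}

Thus $\Sine_4,\Sine_9,\Sine_{16},\dots$ already occur in planar tableaux. Our results say nothing about the points where the density vanishes.

\begin{problem}
Prove that the spine of a random Young book with $m$ pages converges to the $\mathrm{Airy}_m$ process at a point where $\varrho$ vanishes like a square root.
\end{problem}

\end{document}
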